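\documentclass[oneside]{amsart}
\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\Ch}{\widehat\chi}
\newcommand{\eps}{\varepsilon}

\title{An elementary integral for the Euler characteristic of $\Out(F_n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Borinsky and Vogtmann that $\chi(\Out(F_n))$ is negative for every $n\geq 2$ and is asymptotic to $-\Gamma(n-\frac32)/(\sqrt{2\pi}\log^2 n)$. Both statements are read off from one integral of elementary functions.
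\end{abstract}

\maketitle

\section{Introduction}

Suppose a group has a subgroup of finite index with a finite classifying space. Dividing the Euler characteristic of that space by the index gives Wall's \emph{rational Euler characteristic} $\chi$ of the group \cite{Wall}. For mapping class groups Harer and Zagier expressed this invariant through values of the zeta function \cite{HZ}, and its sign and size can be seen from their formula. For the outer automorphism group $\Out(F_n)$ of a free group these questions stayed open much longer. Smillie and Vogtmann obtained a generating function in 1987, and the first values led them to predict a negative sign and superexponential growth \cite{SV}. Borinsky and Vogtmann confirmed the prediction in 2019 \cite{BV}.

The purpose of this article is to give a simpler proof of their theorem, including their error term.

\begin{thmx}[Borinsky--Vogtmann]\label{thm:main}
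For every $n\geq 2$ we have $\chi(\Out(F_n))<0$. Moreover,
\[
\chi(\Out(F_n))=-\frac{1}{\sqrt{2\pi}}\,\frac{\Gamma(n-\frac32)}{\log^2 n}\left(1+\bigO\Big(\frac{\log\log n}{\log n}\Big)\right)\quad\text{as } n\to\infty.
\]
\end{thmx}

Following \cite{BV}, we put $\chi_n=\chi(\Out(F_{n+1}))$ and define numbers $\Ch_n$ by the identity of formal power series
\begin{equation}\label{eq:exp}
1+\sum_{n\geq 1}\Ch_n z^n=\exp\Big(\sum_{n\geq 1}\chi_n z^n\Big).
\end{equation}
We will deduce Theorem~\ref{thm:main} from an exact formula for these numbers.

\begin{thmx}\label{thm:integral}
For $t>0$ define $r=r(t)>0$ and $\theta=\theta(t)\in(0,\pi)$ by
\[
re^{i\theta}=1+t-t\log t+i\pi t.
\]
Then for all $n\geq 1$,
\[
\Ch_n=-\frac{\Gamma(n+\frac12)}{\pi\sqrt{2\pi}}\;I\big(n+\tfrac12\big),
\qquad\text{where}\quad I(N)=\int_0^\infty \frac{\sin N\theta}{r^{N}}\,dt.
\]
\end{thmx}

Theorem~\ref{thm:integral} follows from a count of trees (Section~\ref{sec:graphs}) and the residue theorem (Section~\ref{sec:integral}). With $\theta$ as the variable, $I(N)$ becomes the integral of a sine wave of decreasing amplitude, and this gives the sign. The substitution $t=s/(N\log N)$ gives the growth rate. We carry out both steps in Section~\ref{sec:sign}, and then pass from $\Ch_n$ to $\chi_n$. Beyond standard analysis, the only result we quote is the expression from \cite{SV} for $\chi_n$ as a finite sum over graphs, which is also the starting point of \cite{BV}.

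For comparison, the proof in \cite{BV} introduces groups associated with graphs with leaves and derives an implicit equation for their Euler characteristics. Laplace's method and a change of asymptotic scale turn this equation into an expansion of $\sqrt{2\pi}e^{-n}n^n$ whose coefficients are the $\Ch_k$. Singularity analysis identifies these, up to explicit factors, with coefficients in an expansion involving the Lambert $W$-function. The sign then comes from a theorem of Volkmer \cite{Volkmer}, and the growth rate from a second, logarithmic singularity analysis \cite{FO} and a theorem of Wright \cite{Wright}. We use none of these results. The later article \cite{BV22} gives an exposition of the enumerative techniques, and the work \cite{BV23} on the integral Euler characteristic builds on the asymptotics of \cite{BV}. We know of no earlier proof that avoids the analysis of the Lambert function.

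The enumerative part of our argument is not new. Kontsevich encoded the $\Ch_n$ in a formal Gaussian integral with action $x+(1-x)\log(1-x)$ \cite{Kontsevich}. Gerlits supplied a derivation and suggested using such an integral to study their growth \cite{Gerlits}. Counting by means of forests with matched leaves, as we do, is the method of \cite{BV22,BV23}. Kontsevich's integral is also mentioned in \cite{BV}, but is set aside there because it does not seem to evaluate to a known function. Our observation is that there is no need to evaluate it, since each of its coefficients is a tractable integral along a branch cut. Volkmer, too, obtains a sign from an integral along a cut, in his case one involving a complex branch of the Lambert function.

\section{Forested graphs and generating functions}\label{sec:graphs}

In this section we express $\Ch_n$ as a single Taylor coefficient. We write $[x^m]$ for the operation of taking the coefficient of $x^m$.

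\subsection{Forested graphs}

\begin{definition}
A \emph{graph} $G$ is a finite set of half-edges, equipped with an involution and with a partition into \emph{vertices} of size at least three. The two-element orbits of the involution are the \emph{edges} and its fixed points are the \emph{leaves}. We write $e(G)$ and $v(G)$ for the numbers of edges and vertices, and set $|G|=e(G)-v(G)$. A \emph{tree} is a non-empty connected graph without cycles, and a \emph{forest} is a disjoint union of trees. A \emph{forested graph} $(G,\Phi)$ is a graph $G$ without leaves together with a set $\Phi$ of edges that contains no cycle.
\end{definition}

Isomorphisms are bijections of half-edges that respect all the structure. A graph without leaves has $2e(G)\geq 3v(G)$, so $e(G)\leq 3|G|$. Hence there are finitely many isomorphism classes of forested graphs for each value of $|G|$.

For $n\geq1$ the group $\Out(F_{n+1})$ acts on the spine of Outer space, which is a contractible cube complex \cite{CV}. The orbits of cubes correspond to the isomorphism classes of connected forested graphs with $|G|=n$. The cube for $(G,\Phi)$ has dimension $|\Phi|$ and stabilizer $\Aut(G,\Phi)$. Summing over orbits as in \cite[Ch.~IX, (7.3)]{Brown} gives the formula of Smillie and Vogtmann \cite[Prop.~(1.12)]{SV}, which we use in the form
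\begin{equation}\label{eq:SV}
\chi_n=\sum_{\substack{(G,\Phi)\text{ connected}\\ |G|=n}}\frac{(-1)^{|\Phi|}}{|\Aut(G,\Phi)|}.
\end{equation}
Here and below, sums over graphs run over isomorphism classes.

Both $|G|$ and $|\Phi|$ are additive over components. A forested graph with $m_j$ components of type $(G_j,\Phi_j)$ has $\prod_j m_j!\,|\Aut(G_j,\Phi_j)|^{m_j}$ automorphisms. Expanding the exponential in \eqref{eq:exp} therefore just removes the condition of connectedness:
\begin{equation}\label{eq:all}
\Ch_n=\sum_{\substack{(G,\Phi)\\ |G|=n}}\frac{(-1)^{|\Phi|}}{|\Aut(G,\Phi)|}.
\end{equation}

\subsection{Trees}

Every vertex of a tree is the meeting point of the paths between some three leaves. It follows that an automorphism of a forest that fixes all leaves is the identity. The next count is well known; up to sign it is the reduced Euler characteristic of the space of trees \cite{RW}.

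\begin{lemma}\label{lem:trees}
For $s\geq3$ let $\tau_s=\sum_T(-1)^{e(T)}$, where $T$ runs over trees with leaves labeled $1,\dots,s$. Then $\tau_s=(-1)^{s-1}(s-2)!$.
\end{lemma}

\begin{proof}
Clearly $\tau_3=1$. Each tree with $s+1$ labeled leaves arises in exactly one way by attaching the last leaf to a tree $T$ with $s$ labeled leaves. We can attach it at one of the $e(T)+1$ vertices, which keeps the sign. Or we can attach it at a new vertex that subdivides one of the $e(T)+s$ edges and leaves, which adds an edge and reverses the sign. Thus $\tau_{s+1}=(1-s)\tau_s$.
\end{proof}

Now define
\begin{equation}\label{eq:f}
f(x)=\sum_{j\geq0}\frac{2x^j}{(j+1)(j+2)}=\frac{2\big(x+(1-x)\log(1-x)\big)}{x^2}.
\end{equation}
In terms of $f$, Lemma~\ref{lem:trees} says that
\begin{equation}\label{eq:P}
P(x):=\sum_{s\geq 3}\tau_s\frac{(-x)^s}{s!}=-\sum_{s\geq3}\frac{x^s}{s(s-1)}=\frac{x^2}{2}\big(1-f(x)\big).
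\end{equation}

\subsection{A coefficient formula}

Recall that a set of size $2m$ has $(2m-1)!!=1\cdot3\cdots(2m-1)$ perfect matchings.

\begin{proposition}\label{prop:coefficient}
For all $n\geq1$ we have $\Ch_n=(2n-1)!!\,[x^{2n}]\,f(x)^{-n-\frac12}$.
\end{proposition}

\begin{proof}
Let $(G,\Phi)$ be a forested graph with $|G|=n$, and cut each edge outside $\Phi$ into two leaves. The result is a forest of $k=v(G)-|\Phi|$ trees, and the number of edges cut is $m=e(G)-|\Phi|=n+k$. So $(G,\Phi)$ is the same thing as a forest of $k$ trees with $2m$ leaves, together with a perfect matching of the leaves.

The group $\Aut(G,\Phi)$ acts freely on the labelings of these leaves by $1,\dots,2m$. Hence $(G,\Phi)$ accounts for $(2m)!/|\Aut(G,\Phi)|$ of the pairs consisting of a leaf-labeled forest and a perfect matching of $\{1,\dots,2m\}$. By the product rule for exponential generating functions, the leaf-labeled forests with $k$ trees and $2m$ leaves have signed count $(2m)!\,[x^{2m}]P(x)^k/k!$. The minus sign in front of $x$ in \eqref{eq:P} has no effect here, because $2m$ is even. With $N=n+\frac12$, equations \eqref{eq:all} and \eqref{eq:P} give
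\begin{align*}
\Ch_n&=\sum_{k\geq0}(2n+2k-1)!!\,[x^{2n+2k}]\frac{P(x)^k}{k!}\\
&=(2n-1)!!\,[x^{2n}]\sum_{k\geq0}\frac{N(N+1)\cdots(N+k-1)}{k!}\big(1-f(x)\big)^k.
\end{align*}
The last sum is the binomial series for $f(x)^{-N}$.
\end{proof}

\begin{example}\label{ex:first}
Since $f(x)=1+\frac{x}{3}+\frac{x^2}{6}+\cdots$, we find $\Ch_1=-\frac32\cdot\frac16+\frac{15}{8}\cdot\frac19=-\frac1{24}$. This is the familiar value of $\chi(\Out(F_2))$.
\end{example}

\begin{remark}
Proposition~\ref{prop:coefficient} can also be obtained by applying Perron's classical formula for the coefficients in Laplace's method (see \cite{Nemes}) to Kontsevich's integral. A related treatment of formal Gaussian integrals is given in \cite[Sec.~2]{Borinsky}.
\end{remark}

\section{The integral formula}\label{sec:integral}

We now write the coefficient in Proposition~\ref{prop:coefficient} as a residue and move the contour onto the branch cut of $f$.

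\begin{proof}[Proof of Theorem~\ref{thm:integral}]
Let $N=n+\frac12$. The closed form in \eqref{eq:f}, with the principal logarithm, extends $f$ holomorphically to $D=\C\setminus[1,\infty)$. Comparing Taylor coefficients shows that
\[
f(x)=2\int_0^1\frac{1-u}{1-ux}\,du\quad\text{for all }x\in D.
\]
Thus $f(x)>0$ for real $x<1$, and otherwise $\operatorname{Im}f(x)$ is non-zero, with the sign of $\operatorname{Im}x$. In particular $f$ takes no value in $(-\infty,0]$. Using the principal power, we conclude that
\[
h(x)=x^{-2n-1}f(x)^{-N}
\]
is holomorphic on $D\setminus\{0\}$. Its residue at $0$ is $[x^{2n}]f(x)^{-N}$.

Integrate $h$ over the keyhole contour that runs outward along the upper side of $[1,\infty)$, around a large circle, back along the lower side, and around a small circle centered at $1$. The modulus
\[
|h(x)|=|2x+2(1-x)\log(1-x)|^{-N}
\]
is bounded near $1$ and is $\bigO(|x|^{-N})$ at infinity. Since $N>1$, neither circle contributes in the limit, and the integrals along the cut converge absolutely.

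As $x$ approaches $1+t$ from above, $\log(1-x)$ tends to $\log t-i\pi$. Therefore $f(x)$ tends to $2re^{i\theta}/(1+t)^2$, and $h(x)$ tends to $(2r)^{-N}e^{-iN\theta}$. The limit from below is the complex conjugate. The residue theorem now gives
\[
[x^{2n}]f(x)^{-N}=\frac{1}{2\pi i}\int_0^\infty\frac{e^{-iN\theta}-e^{iN\theta}}{(2r)^N}\,dt=-\frac{2^{-N}}{\pi}I(N).
\]
The theorem follows from Proposition~\ref{prop:coefficient} and the identity $2^{-N}(2n-1)!!=\Gamma(N)/\sqrt{2\pi}$.
\end{proof}

\section{Sign and asymptotic growth}\label{sec:sign}

In this section we prove Theorem~\ref{thm:main}. The main point is that the curve $re^{i\theta}$ turns counterclockwise while moving away from the origin. Write $p=1+t-t\log t$ for its real part.

\begin{lemma}\label{lem:curve}
The function $r$ is increasing and greater than $1$. The function $\theta$ is an increasing bijection from $(0,\infty)$ to $(0,\pi)$, with $\theta'=\pi(1+t)/r^2$.
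\end{lemma}

\begin{proof}
Since $p'=-\log t$, we have
\begin{align*}
r^2\theta'&=\pi p-\pi tp'=\pi(1+t),\\
rr'&=pp'+\pi^2t=(t-\log t)+t\Big(\big(\log t-\tfrac12\big)^2+\pi^2-\tfrac54\Big)>0.
\end{align*}
Finally, $r\to1$ as $t\to0$, and $\pi\cot\theta=1/t+1-\log t$ runs from $+\infty$ to $-\infty$.
\end{proof}

\subsection{The sign of the integral}

\begin{proposition}\label{prop:positive}
For all real $N\geq2$ we have $I(N)>0$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:curve} we may regard $t$ and $r$ as increasing functions of $\theta$, and
\[
I(N)=\int_0^\pi g(\theta)\sin N\theta\,d\theta,\qquad\text{where}\quad g=\frac{1}{\pi(1+t)\,r^{N-2}}.
\]
The function $g$ is bounded, positive and strictly decreasing, so each positive arch of the sine outweighs the negative arch after it. Explicitly, if we set $g(\theta)=0$ for $\theta\geq\pi$, then
\[
I(N)=\sum_{j\geq0}\int_{2j\pi/N}^{(2j+1)\pi/N}\Big(g(\theta)-g\big(\theta+\tfrac{\pi}{N}\big)\Big)\sin N\theta\,d\theta.
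\]
All terms are non-negative, and the first is positive.
\end{proof}

\subsection{The size of the integral}

\begin{proposition}\label{prop:size}
As $N\to\infty$,
\[
I(N)=\frac{\pi}{N\log^2N}\left(1+\bigO\Big(\frac{\log\log N}{\log N}\Big)\right).
\]
\end{proposition}

\begin{proof}
Put $L=\log N$ and $\eps=(\log L)/L$, and split the integral at $t_0=1/(NL^2)$ and $t_1=2/N$. We take $N$ large; all implied constants are absolute.

For $t\leq 1$ we have $p\geq1$, so $\theta=\arctan(\pi t/p)\leq\pi t$. Since $r>1$, the interval $(0,t_0]$ contributes $\bigO(Nt_0^2)=\bigO(N^{-1}L^{-4})$.

On $[t_0,t_1]$ we have $\log(1/t)=L+\bigO(\log L)$, so $p=1+tL(1+\bigO(\eps))$. Using $p\leq r\leq p+\pi t$ and $tL=\bigO(\eps)$, we obtain
\begin{equation}\label{eq:local}
\log r=tL\big(1+\bigO(\eps)\big)\quad\text{and}\quad\theta=\pi t\big(1+\bigO(\eps)\big).
\end{equation}

By Lemma~\ref{lem:curve}, $r$ is increasing and $\int_0^\infty r^{-2}\,dt\leq\frac1\pi\int_0^\infty\theta'\,dt=1$. The contribution of $[t_1,\infty)$ is therefore at most $r(t_1)^{2-N}$ in absolute value. By \eqref{eq:local} this is $e^{-2L(1+\bigO(\eps))}=\bigO(N^{-3/2})$.

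On the middle interval substitute $s=NLt$. From \eqref{eq:local} and $\sin y=y+\bigO(y^2)$ we get
\[
r^{-N}=e^{-s(1+\bigO(\eps))}=e^{-s}+\bigO(\eps se^{-s/2}),\qquad
\sin N\theta=\frac{\pi}{L}\Big(s+\bigO\big(\eps(s+s^2)\big)\Big).
\]
Hence this interval contributes
\[
\frac{\pi}{NL^2}\int_{1/L}^{2L}\Big(se^{-s}+\bigO\big(\eps(1+s)^3e^{-s/2}\big)\Big)\,ds=\frac{\pi}{NL^2}\big(1+\bigO(\eps)\big).
\]
The other two contributions are absorbed by this error term.
\end{proof}

\subsection{Returning to connected graphs}

It remains to take the logarithm in \eqref{eq:exp}. That this preserves negativity was noted in \cite{BV}. That it preserves the asymptotics of rapidly growing coefficients is a principle due to Wright \cite{Wright}. The following direct estimate is all we need.

\begin{lemma}\label{lem:log}
Let $A(z)=\sum_{n\geq1}a_nz^n$, where $0<a_n\leq C\,(n-1)!$ for a constant $C$, and let $B(z)=-\log(1-A(z))=\sum_{n\geq1}b_nz^n$. Then $b_n>0$ for all $n\geq1$, and $b_n=a_n+\bigO\big((n-2)!\big)$.
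\end{lemma}

\begin{proof}
Positivity is clear from $B=\sum_{k\geq1}A^k/k$. For $k\leq n$, the coefficient $[z^n]A^k$ is a sum of $\binom{n-1}{k-1}$ products $a_{n_1}\cdots a_{n_k}$ with $n_1+\dots+n_k=n$. Each product is at most $C^k\prod_j(n_j-1)!\leq C^k(n-k)!$. Thus
\[
b_n\leq(n-1)!\sum_{k=1}^n\frac{C^k}{k!}\leq e^C(n-1)!.
\]
Inserting this bound into the identity $B'=A'+AB'$ gives, for $n\geq2$,
\[
0\leq b_n-a_n=\sum_{k=1}^{n-1}\frac kn\,b_ka_{n-k}\leq Ce^C(n-2)!\sum_{k=1}^{n-1}\binom{n-2}{k-1}^{-1}.
\]
The last sum is at most $3$, because its first and last terms equal $1$ and any other term is at most $1/(n-2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $a_n=-\Ch_n$. Then $a_1>0$ by Example~\ref{ex:first}, and $a_n>0$ for $n\geq2$ by Theorem~\ref{thm:integral} and Proposition~\ref{prop:positive}. Since $\Gamma(n+\frac12)=(n-\frac12)\Gamma(n-\frac12)$, Theorem~\ref{thm:integral} and Proposition~\ref{prop:size} give
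\begin{equation}\label{eq:an}
a_n=\frac{1}{\sqrt{2\pi}}\,\frac{\Gamma(n-\frac12)}{\log^2n}\left(1+\bigO\Big(\frac{\log\log n}{\log n}\Big)\right).
\end{equation}
In particular $a_n=\bigO((n-1)!)$, so Lemma~\ref{lem:log} applies, and $b_n=-\chi_n$ by \eqref{eq:exp}. This proves that $\chi_n<0$ for all $n\geq1$. As $(n-2)!=\bigO\big(n^{-1/2}\,\Gamma(n-\frac12)\big)$, the lemma also shows that \eqref{eq:an} holds with $-\chi_n$ in place of $a_n$. Both assertions of the theorem now follow from $\chi(\Out(F_n))=\chi_{n-1}$.
\end{proof}

\end{document}
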